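\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fn}{\mathbb{F}_2^n}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\DeclareMathOperator{\wt}{wt}

\title{Asymptotically Optimal Cooling Codes\\ from Trees of Spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cooling code lets a bus of $n$ wires carry data while any $t$ of the wires, known only to the sender, are kept from switching. Chee, Etzion, Kiah, and Vardy proved that $k+t+1$ wires can carry $k$ bits in this way, provided that $t<k$. We treat much larger values of $t$, and we determine the largest size $C(n,t)$ of a cooling code asymptotically, including the leading constant. We prove that
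\[
C(n,t)=(1+o(1))\,\frac{2^n}{2^{t+1}-2}
\]
uniformly for $1\le t\le n-c\sqrt{n\log n}$, where $c$ is an absolute constant. In particular, $k+t+1$ wires carry $k-o(1)$ bits for $t$ up to order $k^2/\log k$. When $t\le k^{2-\epsilon}$, this is achieved with encoding and decoding circuits of polynomial size. We also prove that $k+t+2$ wires carry a full $k$ bits for $t$ up to $2^{\Omega(k)}$, which is within one wire of the optimum. The codes are obtained from a tree of spreads, followed by a local repair of the few words that belong to several codesets.
\end{abstract}

\section{Introduction}

A wire of an on-chip bus heats up when it changes state. The peak temperature of the bus can therefore be controlled by letting its hottest wires rest. The difficulty is that the set of hot wires keeps changing, and the receiver is not told what it is. Chee, Etzion, Kiah, and Vardy~\cite{CEKV} introduced \emph{cooling codes} for this task. Each message is represented by a set of transition patterns, and for any choice of $t$ wires at least one of these patterns leaves all $t$ of them unchanged.

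Wires take up area, so the basic question is how many messages $n$ wires can carry. This number is denoted by $C(n,t)$, and $n-\log C(n,t)$ is the least possible \emph{redundancy}. Throughout the paper, $\log$ is the logarithm to base two, and
\[
m=n-t
\]
is the number of wires that are allowed to switch.

\subsection{Related Work}

The main result of~\cite{CEKV} is that
\begin{equation}\label{eq:old}
2^{m-1}\le C(n,t)\le 2^m-1\qquad\text{for } 2\le t\le n/2-1 .
\end{equation}
The upper bound holds for all $2\le t\le n-2$. The lower bound comes from a partial spread of $(t+1)$-dimensional subspaces, and two such subspaces necessarily intersect once $t+1>n/2$. For larger $t$, the same paper uses a \emph{sunflower} of subspaces with a common kernel. This gives about $2^{m-r}$ messages, where $r$ depends on the kernel, and it is shown there to have optimal rate for $t/n\le0.687$. For a fixed ratio $t/n>1/2$, the value $r=1$ is out of reach: the kernel would have to meet the asymptotic Plotkin bound, which the Elias bound excludes~\cite{MWS}. One can also try a random kernel in the version of the sunflower that uses generalized Hamming weights. A union bound then succeeds if $r(m-r)>\log\binom nm+2$, a condition that forces $r>\log(n/m)$.

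Later papers on cooling codes impose constraints on the weight or the distance of the codewords, usually for fixed weight~\cite{CEKVW,LJ,ZZ,LTZZZ,TH,LZYZJ}, or apply the codes to write-once memories~\cite{CKVY}. We know of no improvement there on the bounds for $C(n,t)$ itself.

Codes for memories with $t$ stuck cells solve a harder problem, and so they yield cooling codes. Kuznetsov and Tsybakov~\cite{KT} obtained redundancy $t+\lceil\log\ln(2^t\binom nt)\rceil$ by random coding, which is $t+\log n+O(1)$ when $t$ is proportional to $n$. Rivest and Shamir~\cite{RS} used a similar argument for write-once memories. Dumer gave efficient codes for fixed $t$~\cite{Dum89}, and efficient codes with redundancy $(1+o(1))t$ for $t$ proportional to $n$~\cite{Dum90}; see~\cite{GS,CGY} for more recent work. These results already give the optimal rate $1-t/n$ for every fixed ratio $t/n$. They do not determine the order of magnitude of $C(n,t)$.

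\subsection{Our Contributions}

We prove the following results, for all sufficiently large $n$.

\begin{itemize}
\item[\bf A.] \emph{The size of an optimal code} (Theorem~\ref{thm:main}). If $t\ge1$ and $m\ge2^{13}\sqrt{n\log n}$, then
\[
C(n,t)=\bigl(1+O(m^{-1/5})\bigr)\frac{2^n}{2^{t+1}-2}.
\]
This closes the gap of a factor two in~\eqref{eq:old}. It also replaces the restriction $t<n/2$ by one that allows almost all of the wires to be hot.

\item[\bf B.] \emph{Efficient coding} (Theorem~\ref{thm:efficient}). If $m\ge n^{1/2+\gamma}$ for a fixed $\gamma>0$, then $(1-1/n)2^{m-1}$ messages can be encoded and decoded by circuits of polynomial size.

\item[\bf C.] \emph{Exponentially many hot wires} (Theorem~\ref{thm:two}). If $m\ge2000\log n$, then $C(n,t)\ge2^{m-2}$. Thus $k+t+2$ wires suffice for $k$ bits even when $t$ is exponential in $k$.
\end{itemize}

The constructions are probabilistic, and we have not tried to make the constants small.

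The main idea is to give up disjointness at first. We build $2^k$ subspaces of codimension at most $k$ by applying small spreads one after another. A word may then lie in several of the subspaces, but such words are sparse and none lies in too many. A codeset that loses such a word is given nearby words in its place.

Several ingredients are borrowed. A single level of our tree is the Desarguesian spread used in~\cite{Dum89,CEKV}. We bound the number of zeros of a random linear map by the linear independence argument of Zyablov and Pinsker~\cite{ZP}. The replacement words are assigned at random, as in~\cite{KT,RS}. In related Tur\'an problems, linear dependence has been used to hit all subcubes~\cite{EIL}, and a nearly complete covering has been patched to a complete one~\cite{Pik}. Those problems ask for one sparse family, whereas we need many disjoint ones.

\subsection{Organization}

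Section~\ref{sec:prelim} contains the definitions. The upper bound is proved in Section~\ref{sec:upper}. Spread trees are introduced in Section~\ref{sec:trees} and are turned into cooling codes in Section~\ref{sec:codes}. In Section~\ref{sec:asymp} we combine the bounds, and in Section~\ref{sec:conclude} we list the questions that remain open.

\section{Problem Formulation and Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\ldots,n\}$. We identify a word $\xx\in\Fn$ with its support, which is the set of wires that switch when $\xx$ is sent. Its size is the weight $\wt(\xx)$. For $F\subseteq[n]$, let $\binom Fj$ be the set of words of weight $j$ contained in $F$. We state the definition from~\cite{CEKV} in terms of the set $F$ of wires that are not hot.

\begin{definition}
Let $1\le t<n$. An \emph{$(n,t)$-cooling code of size $M$} consists of $M$ pairwise disjoint subsets of $\Fn$, called \emph{codesets}, such that every $m$-subset $F$ of $[n]$ contains a word from each codeset. The largest possible $M$ is $C(n,t)$.
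\end{definition}

The words contained in $F$ form a subspace of dimension $m$. Hence $C(n,t)\le2^m$. Moreover, in any subspace of $\Fn$ of codimension at most $k$, the words contained in $F$ form a subspace of dimension at least $m-k$.

\begin{lemma}\label{lem:mono}
If $1\le t'\le t$, then $C(m+t,t)\le C(m+t',t')$.
\end{lemma}
\begin{IEEEproof}
In each codeset, keep only the words contained in $[m+t']$.
\end{IEEEproof}

For small $t$ we need no new construction. The next lemma is the sunflower of~\cite{CEKV} with the repetition code as its kernel.

\begin{lemma}\label{lem:small}
If $n\ge2t+1$, then $C(n,t)\ge(2^n-4^t)/(2^{t+1}-2)$.
\end{lemma}
\begin{IEEEproof}
Let $r$ be the remainder of $n-1$ modulo $t$. By~\cite[Theorem~11]{EV}, a binary space of dimension $n-1$ contains
\[
\frac{2^{n-1}-2^t(2^r-1)-1}{2^t-1}\ge\frac{2^{n-1}-2^{2t-1}}{2^t-1}
\]
subspaces of dimension $t$ with pairwise trivial intersections. Apply this to the quotient $\Fn/\{\mathbf0,\mathbf1\}$. The preimages of the subspaces have dimension $t+1$, so each has a nonzero word inside any given $m$-set. This word is not $\mathbf1$, since $m<n$. Removing $\mathbf0$ and $\mathbf1$ from the preimages gives disjoint codesets.
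\end{IEEEproof}

\section{An Upper Bound on the Size of Cooling Codes}\label{sec:upper}

The bound $2^m$ would be attained by codesets of $2^t$ words each. We show that a codeset needs $2^{t+1}-2$ words unless it contains a word of unusually low weight. The argument is a form of Sch\"onheim's averaging bound for covering designs~\cite{Sch}, adapted to weights slightly below $n/2$. Coverings by few large blocks have been studied at least since the work of Mills~\cite{Mil}.

\begin{lemma}\label{lem:greedy}
Let $\pi$ be a probability distribution on $[n]$, and let $j\ge0$. Any family of at most $2^{j+1}-2$ words, each with $\pi(\xx)>1/2$, can be met by a set of at most $j$ points.
\end{lemma}
\begin{IEEEproof}
For $j=0$ the family is empty. If $j\ge1$ and the family is nonempty, then by averaging some point lies in more than half of the words. At most $2^j-2$ words miss this point, and we apply induction to them.
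\end{IEEEproof}

\begin{lemma}\label{lem:codeset}
Let $\eta=4^{-t-2}$. If all words in a codeset of an $(n,t)$-cooling code have weight at least $(1/2-\eta)n$, then this codeset has at least $2^{t+1}-2$ words.
\end{lemma}
\begin{IEEEproof}
Suppose that it has $N\le2^{t+1}-3$ words, and write them as the rows of a real $N\times n$ matrix. By Carath\'eodory's theorem, the average of the columns is a convex combination of at most $N+1$ columns. So there is a distribution $\pi$, supported on at most $N+1$ points, with $\pi(\xx)\ge1/2-\eta$ for every word $\xx$ of the codeset.

Let $d(i)$ be the number of words that contain the point $i$. We claim that some $i$ has both $\pi(i)>2\eta$ and $d(i)\ge N/2$. Otherwise
\[
N\Bigl(\frac12-\eta\Bigr)\le\sum_i\pi(i)d(i)\le\frac{N-1}2+2\eta N(N+1),
\]
which gives $\eta N(2N+3)\ge1/2$. This is false, because $N(2N+3)<2^{2t+3}$.

Fix such a point $i$. At most $\lfloor N/2\rfloor\le2^t-2$ words miss it. If there are any, then $\pi(i)<1$, and after conditioning $\pi$ on $[n]\setminus\{i\}$ each of them has probability greater than $(1/2-\eta)/(1-2\eta)=1/2$. By Lemma~\ref{lem:greedy}, they can be met by at most $t-1$ points. Thus some set of $t$ points meets every word of the codeset. Its complement is an $m$-set that contains no word of the codeset, a contradiction.
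\end{IEEEproof}

\begin{theorem}\label{thm:upper}
For all $1\le t<n$,
\[
C(n,t)\le\bigl(1+O(m^{-1/5})\bigr)\frac{2^n}{2^{t+1}-2},
\]
where the implied constant is absolute.
\end{theorem}
\begin{IEEEproof}
By Hoeffding's inequality, at most $2^n\exp(-2\eta^2n)$ words have weight below $(1/2-\eta)n$. The codesets are disjoint, so Lemma~\ref{lem:codeset} gives
\begin{equation}\label{eq:upper}
C(n,t)\le\frac{2^n}{2^{t+1}-2}+2^n\exp\Bigl(-\frac{2n}{16^{t+2}}\Bigr).
\end{equation}
Since $C(n,t)\le2^m$, we may assume that $m\ge32$. Let $t_0=\lfloor\frac15\log m\rfloor$. If $t\le t_0$, then the ratio of the second term in~\eqref{eq:upper} to the first is at most $2m^{1/5}\exp(-m^{1/5}/128)=O(m^{-1/5})$. If $t>t_0$, then Lemma~\ref{lem:mono} and the previous case give
\[
C(n,t)\le C(m+t_0,t_0)\le\bigl(1+O(m^{-1/5})\bigr)\frac{2^{m-1}}{1-2^{-t_0}} .
\]
Finally, $2^{-t_0}\le2m^{-1/5}$ and $2^{m-1}<2^n/(2^{t+1}-2)$.
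\end{IEEEproof}

\section{Spread Trees}\label{sec:trees}

\subsection{Definition of Spread Trees}

Let $k=\ell_1+\cdots+\ell_s$, where the $\ell_i$ are positive integers, and put $q_i=2^{\ell_i}$. A \emph{node of depth $i$}, for $0\le i\le s$, is an element of $\F_{q_1}\times\cdots\times\F_{q_i}$. The children of a node $v$ are the sequences $va$ obtained by appending one symbol. The $2^k$ nodes of depth $s$ are the \emph{leaves}.

\begin{definition}
A \emph{spread tree} assigns to each node $v$ of depth $i-1$, for $1\le i\le s$, an $\F_2$-linear map
\[
\phi_v=(\phi_v',\phi_v''):\Fn\to\F_{q_i}^2 .
\]
The subspace at the root is $\Fn$, and the other subspaces are defined by
\[
V_{va}=\{\xx\in V_v:\phi_v'(\xx)=a\,\phi_v''(\xx)\},\qquad a\in\F_{q_i}.
\]
The subspaces $V_u$, where $u$ is a leaf, are the \emph{leaf spaces}.
\end{definition}

Step $i$ imposes $\ell_i$ binary linear conditions, so every leaf space has codimension at most $k$. A nonzero word $\xx\in V_v$ \emph{branches at $v$} if $\phi_v(\xx)=0$. In that case it lies in the subspaces of all children of $v$. Otherwise it lies in the subspace of at most one child.

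A nonzero word is \emph{ambiguous} if it lies in two or more leaf spaces. For $S\subseteq\Fn$, we define the \emph{list}
\[
\cL(S)=\{u: u\text{ is a leaf and }V_u\text{ contains an ambiguous word of }S\}.
\]

A tree with $s=1$ is a sunflower, and each of its ambiguous words lies in all the leaf spaces. A deeper tree has more ambiguous words, but each of them typically lies in only a small fraction of the leaf spaces. This is what makes a repair possible.

\subsection{Random Spread Trees}

Let $q\le q_i\le Q$ for all $i$. Let $\cS$ be a nonempty family of subsets of $\Fn$, each of size at most $q^2$, and let $L$ and $D$ be positive integers. Call a linear map on $\Fn$ \emph{good} if it vanishes on at most $L$ words of each $S\in\cS$. We make two requirements.

\begin{itemize}
\item[(R1)] For each $i$, a uniformly random linear map $\Fn\to\F_{q_i}^2$ fails to be good with probability at most $Q^{-2}$.
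\item[(R2)] $D\ge\log|\cS|+6s+2$ and $DLQ\le q^2$.
\end{itemize}

By (R1) we can fix a good map $\phi_i^*:\Fn\to\F_{q_i}^2$ for each $i$. The \emph{random spread tree} is obtained as follows. Independently at every node of depth $i-1$, draw a uniformly random linear map, and replace it by $\phi_i^*$ if it is not good.

\begin{lemma}\label{lem:tree}
Assume (R1) and (R2). With probability at least $3/4$, the following hold for every $S\in\cS$:
\begin{enumerate}
\item $|\cL(S)|\le DLQ$;
\item at each depth, at most $2q^2$ of the subspaces $V_v$ contain a nonzero word of $S$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Fix $S\in\cS$. Let $N_v$ be the number of nonzero words in $S\cap V_v$, and call $v$ \emph{active} if one of them branches at $v$. Reveal the maps one at a time, in order of increasing depth, skipping the nodes with $N_v=0$. Abort as soon as $D$ active nodes have been found.

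The sum of $N_{va}$ over the children of $v$ is at most $N_v$ if $v$ is not active. If $v$ is active, it is at most $N_v+LQ$, because $\phi_v$ is good. Hence, at every depth that the process reaches,
\begin{equation}\label{eq:level}
\sum_v N_v\le q^2+DLQ\le2q^2 .
\end{equation}

Let $p_v$ be the probability that $v$ is active, given the maps revealed before $\phi_v$. Those maps determine $V_v$. A uniform map vanishes on a given nonzero word with probability at most $q^{-2}$. So by (R1), at each revealed node,
\[
p_v\le N_vq^{-2}+Q^{-2}\le2N_vq^{-2}.
\]
By~\eqref{eq:level}, the sum of $p_v$ over all revealed nodes is at most $4s$.

Let $X$ be the number of active nodes found so far, and let $Z=2^X\exp(-\sum p_v)$, where the sum is over the nodes revealed so far. Since $(1+p)e^{-p}\le1$, the process $Z$ is a supermartingale with initial value $1$. If we abort, then the final value of $Z$ is at least $2^De^{-4s}\ge2^{D-6s}$. By Markov's inequality and (R2), this has probability at most $1/(4|\cS|)$.

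Suppose that we do not abort. Then~\eqref{eq:level} gives the second assertion. Also, there are at most $DL$ pairs $(\xx,v)$ in which $\xx\in S$ branches at $v$. An ambiguous word branches at some number $\beta\ge1$ of nodes, and it lies in at most $1+\beta(Q-1)\le\beta Q$ leaf spaces. Summing over the ambiguous words of $S$ gives the first assertion. A union bound over $\cS$ completes the proof.
\end{IEEEproof}

\section{Cooling Codes for Large $t$}\label{sec:codes}

\subsection{Construction of Asymptotically Optimal Cooling Codes}

Take $k=m-1$, so that every leaf space has a nonzero word $\zz$ inside every $m$-set $F$. If $\zz$ is ambiguous, we will send a word at distance $b$ from $\zz$ instead. There are $\binom nb$ such words, and $\binom mb$ of them lie in $F$. Lemma~\ref{lem:tree} applies to spheres of radius $b$ if $\binom nb$ is somewhat smaller than $q^2$. There are enough replacements if $\binom mb$ is much larger than $q$. Both conditions can be met when $m^2$ is large compared with $bn$.

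\begin{theorem}\label{thm:construction}
Let $b$ be a positive integer such that $\rho=m^2/(bn)\ge2^{20}$. Let $g\ge2$ be a power of two such that $gn^3\le\rho^{b/6}$. Then there is an $(n,t)$-cooling code of size $(1-1/g)\,2^{m-1}$.
\end{theorem}
\begin{IEEEproof}
\emph{Step 1: the parameters.} Put
\[
k=m-1,\qquad \nu=n/b,\qquad \ell=\Bigl\lceil\frac b2\log(8\nu)\Bigr\rceil,\qquad s=\lfloor k/\ell\rfloor .
\]
We have $n\ge\nu>\rho\ge2^{20}$, and hence $11b\le\ell\le b\log(8\nu)\le b\nu^{1/4}$. It follows that
\[
\ell^2\le b\sqrt{bn}=bm/\sqrt\rho\le2^{-9}bk .
\]
In particular, $\ell\le2^{-12}k$ and $sb\ge bk/(2\ell)\ge\ell>k-s\ell$. We can therefore write $k=\ell_1+\cdots+\ell_s$ with $\ell\le\ell_i\le\ell+b$ for all $i$. Set
\[
q=2^\ell,\qquad Q=2^{\ell+b},\qquad r=\lceil2\log n\rceil+12,\qquad L=2^{r-1},\qquad D=7n,
\]
and let $\Lambda$ be the least power of two with $\Lambda\ge DLQ$. Since $L\le2^{12}n^2$, we have $\Lambda\le n^4Q$.

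Let $B=\binom{[n]}b$. Then
\begin{equation}\label{eq:B}
|B|\le(e\nu)^b\le2^{-b}q^2 .
\end{equation}
On the other hand, $\binom mb\ge(m/b)^b=(\rho\nu)^{b/2}$ and $Q\le2(32\nu)^{b/2}$. Thus
\[
\frac1Q\binom mb\ge\frac12\Bigl(\frac\rho{32}\Bigr)^{b/2}\ge\frac12\rho^{b/3}\ge\frac12g^2n^6,
\]
which implies that
\begin{equation}\label{eq:room}
\binom mb\ge4ng^2\Lambda .
\end{equation}

\emph{Step 2: the tree.} Let $\cS$ be the family of all \emph{spheres} $\ww+B$, where $\ww\in\Fn$. By~\eqref{eq:B}, each has at most $q^2$ words. Requirement (R2) holds, because $\log|\cS|\le n$ and $s\le n-2$, and because $DLQ\le\binom mb\le|B|\le q^2$ by~\eqref{eq:room}.

We check (R1). A map that is not good is constant on more than $2^{r-1}$ words of $B$, and so on $r+1$ affinely independent words of $B$. For a uniform map, the probability of this is at most
\[
|B|^{r+1}q^{-2r}\le q^22^{-br}\le Q^{-2}.
\]
Here we used~\eqref{eq:B} and the inequality $br\ge2b\log n+12b\ge4\ell+2b$.

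Consider the random spread tree. Fix a leaf $u$ and two distinct nonzero words $\xx,\xx'$; they are linearly independent. They both lie in $V_u$ only if, for each $i$, the map at the ancestor of $u$ of depth $i-1$ sends both into a prescribed subset of $\F_{q_i}^2$ of size $q_i$. These $s$ events are independent, and the $i$th has probability at most $q_i^{-2}+Q^{-2}\le2q_i^{-2}$. Hence $\xx,\xx'\in V_u$ with probability at most $2^s4^{-k}$. So the probability that some leaf space contains two distinct nonzero words of $B+B$ is at most
\[
2^k|B|^4\,2^s4^{-k}\le2^{8\ell+s-k}\le\frac14,
\]
since $\ell\le2^{-12}k$ and $s\le k/11$. Three words $\xx_1,\xx_2,\xx_3$ that lie in one sphere and in one leaf space would give two such words, namely $\xx_1+\xx_2$ and $\xx_1+\xx_3$.

With probability at least $1/2$, therefore, the conclusions of Lemma~\ref{lem:tree} hold and
\begin{equation}\label{eq:treeprops}
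|\cL(\ww+B)|\le\Lambda,\qquad |V_u\cap(\ww+B)|\le2\qquad\text{for all words $\ww$ and leaves $u$.}
\end{equation}
Fix such a tree.

\emph{Step 3: the codesets.} By~\eqref{eq:room}, $g\le2^k$. View the leaves as $k$-bit strings, and divide them into \emph{groups} of size $g$ according to their first $k-\log g$ bits. Make the following choices uniformly and independently.
\begin{itemize}
\item In each group, choose one leaf and call it \emph{retired}.
\item For each word $\ww$, choose an index $j(\ww)\in[\Lambda]$. We say that $\ww$ \emph{points to} the $j(\ww)$th leaf of $\cL(\ww+B)$ in lexicographic order, if the list has that many leaves.
\end{itemize}
A word is \emph{regular} if it lies in exactly one leaf space and that leaf is not retired. All other words are \emph{spare}. For each leaf $u$ that is not retired, define
\[
C_u=\{\text{regular words in }V_u\}\cup\{\text{spare words that point to }u\}.
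\]
These sets are pairwise disjoint, and there are $(1-1/g)2^k$ of them.

\emph{Step 4: the cooling property.} For each $m$-set $F$ and each leaf $u$, let $\zz(F,u)$ be a nonzero word of $V_u$ contained in $F$. To be definite, take the one returned by a fixed Gaussian elimination procedure. If this word is not ambiguous and $u$ is not retired, then it belongs to $C_u$.

Suppose that $\zz=\zz(F,u)$ is ambiguous. Every word $\ww\in\zz+\binom Fb$ is contained in $F$. It also satisfies $\zz\in\ww+B$, and so $u\in\cL(\ww+B)$. By~\eqref{eq:treeprops}, it points to $u$ with probability $1/\Lambda$.

We select some of these $\binom mb$ words. First take all those that do not lie in exactly one leaf space; they are always spare. Each of the remaining words determines a leaf, and hence a group. By~\eqref{eq:treeprops}, each group arises from at most $2g$ words. Take one word for each group that arises. In total we have selected at least $\binom mb/(2g)$ words. They are spare independently of one another and of the indices, each with probability at least $1/g$. By~\eqref{eq:room}, the probability that none of them is a spare word pointing to $u$ is at most
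\[
\exp\Bigl(-\binom mb\Big/(2g^2\Lambda)\Bigr)\le e^{-2n}.
\]
There are fewer than $4^n$ pairs $(F,u)$, and $4^ne^{-2n}<1$. So for some choice in Step~3, every $m$-set contains a word of every $C_u$.
\end{IEEEproof}

\begin{corollary}\label{cor:lower}
If $m\ge2^{13}\sqrt{n\log n}$, then
\[
C(n,t)\ge\bigl(1-2^{-m^2/(2^{25}n)}\bigr)2^{m-1}\ge(1-n^{-2})\,2^{m-1}.
\]
\end{corollary}
\begin{IEEEproof}
Take $b=\lfloor m^2/(2^{24}n)\rfloor$ and $g=2^b$. Then $b\ge m^2/(2^{25}n)\ge2\log n$ and $\rho\ge2^{24}$. Hence $\rho^{b/6}\ge2^{4b}\ge gn^3$, and Theorem~\ref{thm:construction} applies.
\end{IEEEproof}

\subsection{Efficient Encoding and Decoding}

An encoder receives a message and an $m$-set $F$, and returns a word of the corresponding codeset contained in $F$. A decoder receives only this word, and returns the message. The construction above uses exponentially many random bits, but each event in its analysis depends on few of them. We can thus use the standard construction of limited independence from polynomials~\cite{Jof}.

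\begin{theorem}\label{thm:efficient}
Fix $0<\gamma<1/2$. If $n$ is sufficiently large and $m\ge n^{1/2+\gamma}$, then there is an $(n,t)$-cooling code of size at least $(1-1/n)2^{m-1}$ whose encoder and decoder are Boolean circuits of size $n^{O(1/\gamma)}$.
\end{theorem}
\begin{IEEEproof}
Take $b=\lceil30/\gamma\rceil$, and let $g$ be the power of two with $n\le g<2n$. For large $n$ we have $\rho\ge n^\gamma\ge2^{20}$ and $\rho^{b/6}\ge n^5\ge gn^3$. So the proof of Theorem~\ref{thm:construction} applies, and $q$, $Q$, $|B|$, and $\Lambda$ are all $n^{O(1/\gamma)}$.

That proof uses three tables of uniform bit strings. They give the map drawn at each node, the retired leaf of each group, and the index of each word. All addresses and entries fit in $N=2n(\ell+b)$ bits. Put $P=2sq^2$. Replace the tables by three independent uniformly random polynomials of degree less than $P$ over $\F_{2^N}$, with their values truncated as needed. The values of such a polynomial at any $P$ distinct points are independent and uniform. Therefore the replacement does not change the probability of an event that can be decided by reading, possibly adaptively, at most $P$ entries of each table.

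All events in our union bounds are of this kind. For a fixed sphere, the process in Lemma~\ref{lem:tree} reads at most $2sq^2$ entries, by~\eqref{eq:level}. The event $\xx,\xx'\in V_u$ in Step~2 depends on $s$ entries. Once the tree is fixed, the event in Step~4 depends on at most $\binom mb\le q^2$ entries of each of the other two tables. Hence some three polynomials define a cooling code whose tree satisfies the conclusions of Lemma~\ref{lem:tree}. We build these polynomials, the maps $\phi_i^*$, and descriptions of the finite fields into the circuits.

A map is good if and only if it takes no value more than $L$ times on $B$. This can be tested by enumeration, so any $\phi_v$ can be computed in time $n^{O(1/\gamma)}$. Every nonzero word lies in some sphere. By the second assertion of Lemma~\ref{lem:tree}, we can find all leaf spaces that contain it by walking down the tree, keeping at most $2q^2$ nodes at each depth. The decoder does this for the nonzero words of $\{\ww\}\cup(\ww+B)$, where $\ww$ is its input. This tells it whether $\ww$ is regular and gives it the list $\cL(\ww+B)$, which suffices to identify the codeset of $\ww$.

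A message is a group together with a number in $[g-1]$, which specifies a leaf $u$ of that group that is not retired. The encoder computes $\zz=\zz(F,u)$ from the $k$ binary equations that define $V_u$. It then runs the decoder on $\zz$ and on the words of $\zz+\binom Fb$, and returns one that belongs to $C_u$. Both algorithms take time $n^{O(1/\gamma)}$, and so they have circuits of the stated size.
\end{IEEEproof}

\subsection{Cooling Codes for Exponentially Large $t$}

When $n$ is much larger than $m^2$, spheres are too large for Lemma~\ref{lem:tree}. One more wire lets us avoid them. With $k=m-2$, each leaf space has a word of weight at most $2m/3$ inside every $m$-set. All heavier words are then free to serve as replacements, and we can replace an ambiguous word by a superset. A replacement has at most $2^m$ subsets, however large $n$ is.

\begin{theorem}\label{thm:two}
If $n$ is sufficiently large and $m\ge2000\log n$, then there is an $(n,t)$-cooling code of size $2^{m-2}$ in which every word has weight at most $\lceil3m/4\rceil$.
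\end{theorem}
\begin{IEEEproof}
Note that $m$ tends to infinity with $n$. Put
\[
k=m-2,\qquad s=4,\qquad q=2^{\lfloor k/4\rfloor},\qquad Q=2q,\qquad W=\lceil3m/4\rceil,\qquad \sigma=\lfloor2^{-m/25}q^2\rfloor,
\]
and choose $\ell_1,\ldots,\ell_4$ with sum $k$ and as equal as possible. For every word $\ww$ of weight $W$ and every $1\le j\le2m/3$, split $\binom{\ww}j$ into $\lceil\binom Wj/\sigma\rceil$ pieces of size at most $\sigma$. Let $\cS$ be the family of all pieces. Then $|\cS|\le\binom nW2^W\le n^m$.

Set $r=\lceil25\log(2n)\rceil$, $L=2^{r-1}$, and $D=m^2$. Then $L\le(2n)^{25}\le2^{25+m/80}$, so (R2) holds for large $m$. A map that is not good vanishes on $r$ linearly independent words of some piece. For a uniform map, this has probability at most
\[
n^m(\sigma/q^2)^r\le n^m(2n)^{-m}=2^{-m}\le Q^{-2}.
\]
Thus (R1) holds as well. By Lemma~\ref{lem:tree}, we can fix a spread tree such that
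\[
\Bigl|\cL\Bigl(\binom{\ww}j\Bigr)\Bigr|\le DLQ\Bigl(1+\frac1\sigma\binom Wj\Bigr)
\]
for all $\ww$ and $j$ as above.

We compare this with $A_j=\binom{m-j}{m-W}$, the number of words of weight $W$ that lie between a word of weight $j$ and an $m$-set containing it. The binary entropy function has the value $H(1/4)=0.8112\ldots>0.81$. So for large $m$ and all $j\le2m/3$,
\[
A_j\ge\binom{\lceil m/3\rceil}{\lfloor m/4\rfloor}\ge2^{0.27m}
\qquad\text{and}\qquad
\frac1{A_j}\binom Wj=\binom mj\Big/\binom mW\le2^{0.19m}.
\]
Since $Q=O(2^{0.25m})$ and $Q/\sigma=O(2^{-0.21m})$, we obtain
\begin{equation}\label{eq:load}
\frac1{A_j}\Bigl|\cL\Bigl(\binom{\ww}j\Bigr)\Bigr|=O\bigl(DL\,2^{-0.02m}\bigr)=O\bigl(m^22^{-0.0075m}\bigr)\le2^{-m/200}
\end{equation}
for large $m$.

Independently for each word $\ww$ of weight $W$, choose an integer $1\le j\le2m/3$ uniformly. If the list $\cL(\binom{\ww}j)$ is nonempty, let $\ww$ point to a uniformly random leaf in it. For each leaf $u$, let $C_u$ consist of
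\begin{itemize}
\item the nonzero words of $V_u$ that have weight at most $2m/3$ and are not ambiguous, and
\item the words of weight $W$ that point to $u$.
\end{itemize}
These $2^k$ sets are pairwise disjoint.

Fix an $m$-set $F$ and a leaf $u$. The space $V_u$ has a two-dimensional subspace of words contained in $F$. Each point of $F$ lies in at most two of its three nonzero words. So one of these words, say $\zz$, has weight $j\le2m/3$. If $\zz$ is not ambiguous, then $\zz\in C_u$.

If $\zz$ is ambiguous, consider the $A_j$ words $\ww$ of weight $W$ with $\zz\subseteq\ww\subseteq F$. Each has $u\in\cL(\binom{\ww}j)$. By~\eqref{eq:load}, each points to $u$ with probability at least $2^{m/200}/(mA_j)$. The probability that none of them does is at most $\exp(-2^{m/200}/m)$. There are at most $(2n)^m\le2^{m^2}$ pairs $(F,u)$, so for large $m$ some choice succeeds for all of them.
\end{IEEEproof}

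\section{Asymptotic Behavior}\label{sec:asymp}

We can now determine the size of an optimal cooling code.

\begin{theorem}\label{thm:main}
If $1\le t\le n-2^{13}\sqrt{n\log n}$, then
\[
C(n,t)=\bigl(1+O((n-t)^{-1/5})\bigr)\frac{2^n}{2^{t+1}-2},
\]
where the implied constant is absolute.
\end{theorem}
\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, put $U=2^n/(2^{t+1}-2)$, so that $2^{m-1}=(1-2^{-t})U$. If $t\le n/3$, then Lemma~\ref{lem:small} gives $C(n,t)\ge(1-2^{-n/3})U$. If $t>n/3$, then Corollary~\ref{cor:lower} gives $C(n,t)\ge(1-n^{-2})(1-2^{-n/3})U$.
\end{IEEEproof}

For example, $C(n,2)\sim2^n/6$ and $C(n,3)\sim2^n/14$. When a fixed fraction of the wires is hot, the redundancy is determined up to a vanishing additive term.

\begin{corollary}
For every fixed $0<\tau<1$ and $t=\lfloor\tau n\rfloor$, we have $n-\log C(n,t)=t+1+o(1)$.
\end{corollary}

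In this setting Corollary~\ref{cor:lower} gives at least $(1-\epsilon)2^k$ messages on $n=k+t+1$ wires, with $\epsilon=2^{-\Omega(n)}$. Hence a block of $T\le1/(2\epsilon)$ transmissions can carry $Tk-1$ bits. If each single transmission must carry $k$ bits, then we have the following.

\begin{corollary}\label{cor:wires}
Let $k$ be sufficiently large and $2\le t\le2^{k/2001}$. The least $n$ with $C(n,t)\ge2^k$ is either $k+t+1$ or $k+t+2$.
\end{corollary}
\begin{IEEEproof}
If $n<k+t$, then $C(n,t)\le2^{n-t}<2^k$. If $n=k+t$, then Theorem~\ref{thm:upper} gives $C(n,t)\le(2/3+o(1))2^k$. If $n=k+t+2$, then $m=k+2\ge2000\log n$ for large $k$, and Theorem~\ref{thm:two} applies.
\end{IEEEproof}

Some restriction on $t$ is necessary here. Fix $m$, and color each word by the codeset that contains it, with one more color for unused words. At most $2^m+1$ colors occur. If $n$ is large enough, then Ramsey's theorem gives an $m$-set inside which the color of a word depends only on its weight. Thus $C(n,n-m)\le m+1$ for all sufficiently large $n$.

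\section{Conclusion and Future Research}\label{sec:conclude}

The condition $t+1\le n/2$ is needed for the spread construction, but the asymptotic size of an optimal cooling code does not change at that point. One formula gives this size for all $t$ up to $n-O(\sqrt{n\log n})$, and redundancy $t+2$ is attainable for all $t$ up to $n-O(\log n)$. The following questions remain open.

\begin{enumerate}
\item Which of the two values in Corollary~\ref{cor:wires} is correct when $t/n$ is a constant greater than $1/2$? Our codes on $k+t+1$ wires miss $2^k$ messages by an exponentially small fraction, and we do not know whether this loss can be avoided.
\item Does the asymptotic formula of Theorem~\ref{thm:main} hold for $2000\log n\le m\le\sqrt n$? In this range we have shown only that $1/4\le C(n,t)/2^m\le1/2+o(1)$.
\item Are there explicit codes with these parameters? Our circuits depend on a random choice, and their size is a polynomial of high degree. The constructions do not improve the tables of~\cite{CEKV} for short buses.
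\end{enumerate}

\end{document}
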